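\documentclass[1p]{elsarticle}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newproof{proof}{Proof}

\begin{document}
\title{On locally irregular total colourings of Eulerian graphs and on decomposing $5$-connected $2$-multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A red-blue colouring of the vertices and edges of a graph is \emph{locally irregular} if the two ends of each edge meet different numbers of elements in the colour of that edge. Baudon, Bensmail, Przyby{\l}o and Wo\'zniak conjectured that every graph has such a total colouring. We prove this for all Eulerian graphs. Grzelec and Wo\'zniak conjectured that doubling the edges of a connected graph other than $K_2$ yields a multigraph which decomposes into two locally irregular submultigraphs. We prove this for all $5$-connected graphs, all $4$-edge-connected graphs of odd order and all Hamiltonian graphs of maximum degree at least $4$. Neither conjecture is settled here in full. Both results follow from one lemma, which combines prescribed residues with Keusch's use of maximum cuts.
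\end{abstract}

\maketitle

\section{Introduction}
Graphs are finite and simple, while multigraphs may have parallel edges but no loops. A multigraph is \emph{locally irregular} if none of its edges joins two vertices of equal degree. Decompositions into locally irregular subgraphs were introduced by Baudon, Bensmail, Przyby{\l}o and Wo\'zniak~\cite{BBPW}. Przyby{\l}o~\cite{Przybylo} showed that three subgraphs suffice when the minimum degree is at least $10^{10}$, and a bound of $18$ for all decomposable graphs was recently given in~\cite{LMSS}. Two subgraphs do not suffice even for complete graphs. We study two conjectures which predict that they do suffice once slightly more freedom is allowed.

In the first one the vertices are coloured as well. Given a colouring of $V(G)\cup E(G)$, the \emph{total degree} of a vertex $v$ in a colour is the number of edges of that colour at $v$, plus one if $v$ itself has that colour. The colouring is \emph{locally irregular} if the ends of every edge have different total degrees in the colour of this edge. The least number of colours in such a colouring is denoted by ${\rm tlir}(G)$.

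\begin{conjecture}[\cite{BBPW}]\label{ConjTotal}
Every graph $G$ satisfies ${\rm tlir}(G)\leq 2$.
\end{conjecture}

This is known for bipartite graphs, and for regular graphs, where it is equivalent to the 1-2 Conjecture proved by Deng and Qiu~\cite{DQregular,DQ}. Flaszczy\'nska, Gorzkowska, Grzelec, Onderko and Wo\'zniak~\cite{FGGOW} confirmed it for cacti, subcubic graphs and split graphs. They also showed that ${\rm tlir}(G)\leq 2\chi(G)-2$ if $G$ has an edge.

In the second conjecture each edge is replaced by two parallel copies, which may receive different colours. The resulting \emph{$2$-multigraph} is denoted by ${}^2G$.

\begin{conjecture}[Grzelec and Wo\'zniak~\cite{GW}]\label{ConjDouble}
If $G$ is a connected graph other than $K_2$, then ${}^2G$ decomposes into two locally irregular submultigraphs.
\end{conjecture}

For regular graphs this is equivalent to the 1-2-3 Conjecture, proved by Keusch~\cite{Keusch3}. It has also been verified for wheels, bipartite and complete multipartite graphs~\cite{GW}, cacti~\cite{GWcacti}, split graphs and certain subcubic graphs~\cite{GOW}.

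We fall short of proving either conjecture for all graphs, but we establish each of them for a broad class in which, to our knowledge, it was open. Let $G^*$ be the spanning subgraph of $G$ formed by the edges whose ends have degrees of the same parity in $G$.

\begin{theorem}\label{MainTotal}
If every component of $G^*$ has at most two vertices of odd degree in $G^*$, then ${\rm tlir}(G)\leq 2$. In particular, Conjecture~\ref{ConjTotal} holds for every graph with all degrees even.
\end{theorem}

A \emph{spanning trail} is a walk, open or closed, which visits every vertex and repeats no edge.

\begin{theorem}\label{MainDouble}
Let $G$ be a graph of maximum degree $\Delta$ such that either
\begin{itemize}
\item[(a)] $G$ has odd order and has a spanning trail, or
\item[(b)] $G$ has even order, $\Delta\geq 4$, and $G-z$ has a spanning trail for some vertex $z$ of degree $\Delta$.
\end{itemize}
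Then ${}^2G$ decomposes into two locally irregular submultigraphs.
\end{theorem}

\begin{corollary}\label{CorDouble}
Conjecture~\ref{ConjDouble} holds for all $5$-connected graphs, all $4$-edge-connected graphs of odd order, all Hamiltonian graphs with $\Delta\geq 4$ and all $4$-connected planar graphs.
\end{corollary}

Following Przyby{\l}o~\cite{Przybylo}, we use residues of degrees to separate neighbours. The vertices first receive labels which prescribe residues of their future degrees, so that an edge is automatically safe unless the labels of its ends agree. The ends of the remaining \emph{risky} edges are separated greedily, and the chosen degrees are then realised by a degree constrained subgraph. Whereas~\cite{Przybylo} uses random labels and large moduli, we work modulo $2$ and read the labels off a maximum cut. The fact that the edges of a maximum cut can shift the effect of every other edge onto one of its ends is due to Keusch~\cite{Keusch4,Keusch3}, and Claim~\ref{ClaimCut} below is a version of it.

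The step we add deals with the two colours at once. Outside regular graphs it is not enough to make the red degrees of neighbours distinct. For instance, take a path with two edges, and colour its middle vertex red and everything else blue. The total red degrees are $0,1,0$, but all total blue degrees equal $2$. We process the vertices in order of non-decreasing degree, and arrange that the later end of each risky edge has the larger degree in the colour of that edge. A risky edge then costs one option instead of two.

Throughout, $d_H(v)$ is the degree of $v$ in a multigraph $H$, and $d(v)=d_G(v)$. The red and the blue degree of $v$ in the colouring under construction are denoted by $r(v)$ and $b(v)$. In Section~\ref{SecTotal} these are total degrees.

\section{Tools}
We use two classical results.

\begin{theorem}[Ford and Fulkerson~\cite{FF}]\label{ThFF}
Let $N$ be a multigraph with all degrees even, some of whose edges are oriented. Suppose that for every $X\subseteq V(N)$, the number of arcs leaving $X$ minus the number of arcs entering $X$ is at most the number of unoriented edges between $X$ and $V(N)\setminus X$. Then the unoriented edges can be oriented so that every vertex has equal in-degree and out-degree.
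\end{theorem}

\begin{theorem}[Jaeger~\cite{Jaeger}]\label{ThJaeger}
Every $4$-edge-connected graph has a closed spanning trail.
\end{theorem}

Corollary~\ref{CorDouble} follows from Theorem~\ref{MainDouble} and Theorem~\ref{ThJaeger}. Indeed, deleting a vertex from a $5$-connected graph leaves a $4$-edge-connected graph, and deleting a vertex from a Hamiltonian graph leaves a graph with a Hamiltonian path. Moreover, $4$-connected planar graphs are Hamiltonian by Tutte's theorem~\cite{Tutte}.

The next two observations are elementary. The first is the usual colouring along a trail, and the second is a fixed point argument familiar from parking functions.

\begin{observation}\label{ObsTrail}
Let $P$ be a trail with at least one edge, and let $Y$ be a set of an even number of its vertices. The edges of $P$ can be coloured red and blue so that $Y$ is the set of vertices of odd red degree, and every vertex incident with at least three edges of $P$ meets both colours.
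\end{observation}

\begin{proof}
Let $P$ start at $x$ and end at $y$, possibly with $x=y$. Each pair of consecutive edges of $P$ forms a \emph{passage} through the vertex between them. A colouring is determined by the colour of the first edge and by the set of passages at which the colour changes.

Every vertex $w\notin\{x,y\}$ has at least one passage. Change the colour at all of its passages or at all but one, so that the number of changes is odd exactly when $w\in Y$. The red degree of $w$ has the parity of this number. At $x$ and $y$ change the colour at every passage. If $x\neq y$, choose the colour of the first edge so that $x$ has the required parity; otherwise choose it arbitrarily. Now all vertices other than $y$ have the required parity. So does $y$, since both $|Y|$ and the sum of the red degrees are even.

A vertex incident with at least three edges of $P$ has at least two passages, or is an end of $P$ with at least one passage. In both cases the colour changes at it. $\Box$
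\end{proof}

\begin{observation}\label{ObsPark}
For any real numbers $\theta_1,\ldots,\theta_k$, $k\geq 0$, there is $j\in\{0,\ldots,k\}$ such that exactly $j$ of them are smaller than $j$ and the others are larger than $j$.
\end{observation}

\begin{proof}
Let $n(j)=|\{i:\theta_i\leq j\}|$, and let $j$ be the least non-negative integer with $n(j)\leq j$. Clearly $j\leq k$. If $j=0$, then all $\theta_i$ are positive. Otherwise $j\leq n(j-1)\leq n(j)\leq j$, so $j$ of the numbers are at most $j-1$ and the others exceed $j$. $\Box$
\end{proof}

\section{Proof of Theorem~\ref{MainTotal}}\label{SecTotal}
\subsection{Notions}\label{SubNotions}
This subsection and the next one are shared by the proofs of both theorems. Let $M$ be a multigraph on a vertex set $V$ in which every component has at most two vertices of odd degree. Fix a linear order $\prec$ on $V$ and a \emph{maximum cut} $(V_0,V_1)$ of $M$, that is, a partition of $V$ with as many edges of $M$ between the two parts as possible.

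An edge of $M$ is \emph{safe} if it joins $V_0$ to $V_1$, and \emph{risky} otherwise. For $v\in V$, let $R(v)$ be the set of risky edges joining $v$ to vertices $u\prec v$. The sets $R(v)$ partition the set of risky edges.

Put $s(v)=1$ for $v\in V_0$ and $s(v)=-1$ for $v\in V_1$. In each component with two vertices of odd degree, name them $p$ and $q$, and put $\eta(p)=1$ and $\eta(q)=-1$. Put $\eta(v)=0$ for all vertices of even degree. Finally, define the integer
\begin{equation}\label{EqM}
m(v)=\frac{d_M(v)+s(v)\eta(v)}{2}-|R(v)|.
\end{equation}
When the risky edges have been coloured, $\rho(v)$ denotes the number of red edges in $R(v)$.

\subsection{Main Lemma}
\begin{claim}\label{ClaimCut}
Every red-blue colouring of the risky edges extends to a colouring of $E(M)$ in which each vertex $v$ is incident with exactly $m(v)+2\rho(v)$ red edges. In particular, $\sum_{v\in V}m(v)$ is even.
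\end{claim}

\begin{proof}
Write $\sigma(e)=1$ if $e$ is red and $\sigma(e)=-1$ if $e$ is blue. Orient each risky edge $e=uv\in R(v)$ from $u$ to $v$ if $s(v)\sigma(e)=1$, and from $v$ to $u$ otherwise. In each component with two vertices of odd degree add an auxiliary arc from $q$ to $p$. All degrees are now even, and the unoriented edges are the safe ones.

We check the condition of Theorem~\ref{ThFF}. It is enough to consider a set $X$ contained in one component. Let $\alpha$ and $\beta$ be the numbers of risky and of safe edges with exactly one end in $X$. Moving every vertex of $X$ to the opposite part changes the size of the cut by $\alpha-\beta$, so $\alpha\leq\beta$. If the auxiliary arc has exactly one end in $X$, then $X$ contains exactly one vertex of odd degree in $M$. In that case $\alpha+\beta$ is odd, and so $\alpha+1\leq\beta$. Thus at most $\beta$ arcs have exactly one end in $X$, as required.

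Take the orientation given by Theorem~\ref{ThFF} and delete the auxiliary arcs. At each vertex $v$, the out-degree minus the in-degree now equals $\eta(v)$. Colour a safe edge red if it is directed from $V_0$ to $V_1$, and blue otherwise. An edge $e$ at $v$ contributes $-s(v)\sigma(e)$ to this difference if $e\in R(v)$, and $s(v)\sigma(e)$ in all other cases. Hence
$$\sum_{e\ni v}\sigma(e)=s(v)\eta(v)+2\sum_{e\in R(v)}\sigma(e)=s(v)\eta(v)+2\left(2\rho(v)-|R(v)|\right).$$
The number of red edges at $v$ is $\frac12\left(d_M(v)+\sum_{e\ni v}\sigma(e)\right)$, which equals $m(v)+2\rho(v)$ by~(\ref{EqM}). The last assertion holds because the red degrees have an even sum. $\Box$
\end{proof}

In the following lemma, $f(v)$ will count the red elements at $v$ that lie outside $E(M)$.

\begin{lemma}\label{LemmaMain}
Let $f:V\to\mathbb{Z}$, and let an integer $c(e)$ be given for each risky edge $e$. There is a red-blue colouring of $E(M)$ such that, if $r(v)$ denotes $f(v)$ plus the number of red edges of $M$ at $v$, then:
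\begin{itemize}
\item[(i)] $r(v)=f(v)+m(v)+2\rho(v)$ for every $v\in V$;
\item[(ii)] every risky edge $e=uv$ with $u\prec v$ is either red with $r(v)>r(u)+c(e)$, or blue with $r(v)<r(u)+c(e)$.
\end{itemize}
\end{lemma}

\begin{proof}
We go through the vertices in the order $\prec$. At $v$ we colour the edges of $R(v)$ and fix a target $t(v)$. For $e=uv\in R(v)$ the target $t(u)$ is already known, so we may set
$$\theta_e=\frac{t(u)+c(e)-f(v)-m(v)}{2}.$$
Apply Observation~\ref{ObsPark} to these $|R(v)|$ numbers to obtain $j$. Colour red the $j$ edges with $\theta_e<j$, colour blue the others, for which $\theta_e>j$, and put
$$t(v)=f(v)+m(v)+2j=f(v)+m(v)+2\rho(v).$$
Then $t(v)>t(u)+c(e)$ if $e$ is red, and $t(v)<t(u)+c(e)$ if $e$ is blue.

At the end all risky edges are coloured. The extension provided by Claim~\ref{ClaimCut} satisfies $r(v)=t(v)$ for every $v$, which gives (i) and (ii). $\Box$
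\end{proof}

\subsection{Construction}
Let $G$ be as in Theorem~\ref{MainTotal}. We use the notions above for $M=G^*$, with an order such that $u\prec v$ implies $d(u)\leq d(v)$.

First colour each edge of $G$ outside $M$ red if it joins $V_0$ to $V_1$, and blue otherwise. Let $f(v)$ be the number of these red edges at $v$, increased by one if $v$ itself is red. Choose the colour of each vertex $v\in V_i$, $i\in\{0,1\}$, so that
$$f(v)+m(v)\equiv i\pmod 2.$$
Finally, colour $E(M)$ by Lemma~\ref{LemmaMain}, with $c(e)=0$ for every risky edge $e$.

\subsection{Validity}
The number $r(v)$ from Lemma~\ref{LemmaMain} is the total red degree of $v$, and $b(v)=d(v)+1-r(v)$. By (i), $r(v)\equiv i\pmod 2$ for $v\in V_i$. Consider an edge $uv$ of $G$.

Suppose that $uv\notin E(M)$, so that $d(u)$ and $d(v)$ differ in parity. If $uv$ is red, then its ends lie in different parts, and $r(u)\not\equiv r(v)\pmod 2$. If it is blue, then $r(u)\equiv r(v)\pmod 2$, and therefore $b(u)\not\equiv b(v)\pmod 2$.

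If $uv$ is a safe edge of $M$, then $r(u)\not\equiv r(v)$ and $d(u)\equiv d(v)\pmod 2$. So the ends of $uv$ differ in both colours.

Finally, let $uv$ be risky, with $u\prec v$. If it is red, then $r(v)>r(u)$ by (ii). If it is blue, then $r(v)<r(u)$, and since $d(v)\geq d(u)$ we get $b(v)>b(u)$. The total colouring is thus locally irregular. $\Box$

\section{Proof of Theorem~\ref{MainDouble}}
Here the vertices carry no colours, so the residues are set by one copy of a spanning trail instead.

\subsection{Construction}
Put $G'=G$ in case (a) and $G'=G-z$ in case (b). Then $G'$ has odd order and has a spanning trail $P$. We may assume that $G'$ has more than one vertex. Denote the two copies of an edge $e$ in ${}^2G$ by $e'$ and $e''$. Let $M$ be the multigraph on $V(G')$ obtained from ${}^2G'$ by deleting $e''$ for every $e\in E(P)$. Since
\begin{equation}\label{EqDegM}
d_M(v)=2d_{G'}(v)-d_P(v),
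\end{equation}
at most two vertices have odd degree in $M$.

Order $V(G')$ so that $u\prec v$ implies $d(u)\leq d(v)$, the degrees being taken in $G$. Among the maximum cuts of $M$ choose one with as many edges of $P$ between the parts as possible. As $G'$ has odd order, we may name the parts so that $|V_1|$ is even. We use the notions of Subsection~\ref{SubNotions} for these choices.

Let $Y$ consist of the vertices $v\in V_0$ with $m(v)$ odd and the vertices $v\in V_1$ with $m(v)$ even. By Claim~\ref{ClaimCut},
$$|Y|\equiv |V_1|+\sum_{v\in V(G')} m(v)\equiv 0\pmod 2.$$
Colour the copies $e''$, $e\in E(P)$, according to Observation~\ref{ObsTrail}. In case (b), also colour red both copies of every edge at $z$. All edges of ${}^2G$ outside $M$ are now coloured. Let $f(v)$ be the number of red ones at $v$. It is odd exactly for $v\in Y$, so
\begin{equation}\label{EqParity}
f(v)+m(v)\equiv i\pmod 2\quad\mbox{for } v\in V_i.
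\end{equation}

Let $e=uv$, $u\prec v$, be an edge of $G'$ with both ends in the same part. Put $c(e')=0$ if $e\in E(P)$ and $e''$ is red, and put $c(e')=2d(v)-2d(u)$ otherwise. If $e\notin E(P)$, then $e''$ is a risky edge of $M$ too, and we put $c(e'')=2\Delta$. Now colour $E(M)$ by Lemma~\ref{LemmaMain}.

\subsection{Validity}
The number $r(v)$ is the red degree of $v$ in ${}^2G$, and $b(v)=2d(v)-r(v)$. As $0\leq r(v)\leq 2\Delta$ for all $v$, property (ii) shows that a copy with $c(e'')=2\Delta$ cannot be red. Hence:
\begin{itemize}
\item[($*$)] if an edge $e\in E(G')\setminus E(P)$ has both ends in the same part, then $e''$ is blue.
\end{itemize}

Consider an edge $e=uv$ of $G'$ with $u\prec v$. If its ends lie in different parts, then by (i) and~(\ref{EqParity}) their red degrees differ in parity, and so do their blue degrees. Assume therefore that they lie in the same part.

If $e''$ is red, then $e\in E(P)$ by ($*$), so $c(e')=0$ and (ii) gives $r(u)\neq r(v)$. If in addition $e'$ is blue, then $r(v)<r(u)$, and hence $b(v)>b(u)$.

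If $e''$ is blue, then $c(e')=2d(v)-2d(u)\geq 0$, and by (ii),
$$b(v)-b(u)=r(u)+c(e')-r(v)\neq 0.$$
If in addition $e'$ is red, then $r(v)>r(u)+c(e')\geq r(u)$. So the ends of $e$ differ in every colour that appears on a copy of $e$. This completes case (a).

In case (b) it remains to check the edges at $z$. All their copies are red, and $r(z)=2\Delta$. Suppose that $r(u)=2\Delta$ for some neighbour $u$ of $z$. Then $d(u)=\Delta$, and all edges of ${}^2G$ at $u$ are red. Observation~\ref{ObsTrail} gives $d_P(u)\in\{1,2\}$. By ($*$), every risky edge at $u$ is a copy of an edge of $P$, so $|R(u)|\leq d_P(u)$. Since all edges of $M$ at $u$ are red, (i) and~(\ref{EqM}) yield
$$d_M(u)=m(u)+2|R(u)|\leq\left\lceil\frac{d_M(u)}{2}\right\rceil+|R(u)|.$$
Together with~(\ref{EqDegM}) and $d_{G'}(u)=\Delta-1\geq 3$, this gives
$$d_P(u)\geq |R(u)|\geq\left\lfloor\frac{d_M(u)}{2}\right\rfloor\geq\left\lfloor\frac{6-d_P(u)}{2}\right\rfloor=2.$$
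Therefore $d_P(u)=|R(u)|=2$, and $d_M(u)=4$ because it is even by~(\ref{EqDegM}). Thus the two edges of $M$ at $u$ that come from $P$ are risky, and the other two are safe. Moving $u$ to the opposite part produces a maximum cut with two more edges of $P$ between the parts. This contradicts the choice of $(V_0,V_1)$, so both colour classes are locally irregular. $\Box$

\section{Concluding remarks}
Conjectures~\ref{ConjTotal} and~\ref{ConjDouble} remain open in general. In both proofs the restriction comes from Claim~\ref{ClaimCut}. Parity provides one spare safe edge across each set separating two vertices of odd degree, and this pays for one auxiliary arc per component, but the argument does not pay for more. For total colourings the following case lies at the opposite extreme from Theorem~\ref{MainTotal}.

\begin{problem}
Does every graph with all degrees odd satisfy ${\rm tlir}(G)\leq 2$?
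\end{problem}

For $2$-multigraphs one would like to replace connectivity by a condition on degrees, as in the theorem of~\cite{Przybylo}.

\begin{problem}
Is there a constant $\delta_0$ such that Conjecture~\ref{ConjDouble} holds for all graphs of minimum degree at least $\delta_0$?
\end{problem}

\begin{thebibliography}{99}
\bibitem{BBPW}
O. Baudon, J. Bensmail, J. Przyby{\l}o, M. Wo\'zniak, \emph{On decomposing regular graphs into locally irregular subgraphs}, European J. Combin. 49 (2015), pp. 90--104.

\bibitem{DQregular}
K. Deng, H. Qiu, \emph{The 1-2 conjecture holds for regular graphs}, J. Combin. Theory Ser. B 174 (2025), pp. 207--213.

\bibitem{DQ}
K. Deng, H. Qiu, \emph{Every graph is uniform-span $(2,2)$-choosable: Beyond the 1-2 conjecture}, arXiv:2506.14253.

\bibitem{FGGOW}
A. Flaszczy\'nska, A. Gorzkowska, I. Grzelec, A. Onderko, M. Wo\'zniak, \emph{Locally irregular total colorings of graphs}, arXiv:2603.13178.

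\bibitem{FF}
L.R. Ford, D.R. Fulkerson, \emph{Flows in Networks}, Princeton University Press, Princeton, 1962.

\bibitem{GOW}
I. Grzelec, A. Onderko, M. Wo\'zniak, \emph{On Local Irregularity Conjecture for 2-multigraphs}, arXiv:2412.04200.

\bibitem{GW}
I. Grzelec, M. Wo\'zniak, \emph{On decomposing multigraphs into locally irregular submultigraphs}, arXiv:2208.08809.

\bibitem{GWcacti}
I. Grzelec, M. Wo\'zniak, \emph{Local Irregularity Conjecture for 2-multigraphs versus cacti}, arXiv:2211.08270.

\bibitem{Jaeger}
F. Jaeger, \emph{A note on sub-Eulerian graphs}, J. Graph Theory 3 (1979), pp. 91--93.

\bibitem{Keusch4}
R. Keusch, \emph{Vertex-coloring graphs with 4-edge-weightings}, Combinatorica 43 (2023), pp. 651--658.

\bibitem{Keusch3}
R. Keusch, \emph{A solution to the 1-2-3 conjecture}, J. Combin. Theory Ser. B 166 (2024), pp. 183--202.

\bibitem{LMSS}
C.N. Lintzmayer, G.O. Mota, M. Sambinelli, V.F. dos Santos, \emph{An 18-colour bound for locally irregular decompositions}, arXiv:2609.09355.

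\bibitem{Przybylo}
J. Przyby{\l}o, \emph{On decomposing graphs of large minimum degree into locally irregular subgraphs}, arXiv:1508.01129.

\bibitem{Tutte}
W.T. Tutte, \emph{A theorem on planar graphs}, Trans. Amer. Math. Soc. 82 (1956), pp. 99--116.
\end{thebibliography}
\end{document}
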